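\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\cut}{cut}
\newcommand{\eps}{\varepsilon}
\newcommand{\go}[1]{\xrightarrow{\,#1\,}}

\title{\MakeUppercase{Cutting Distance to Shuffle Squares is Bounded for Two Letters but not for Three}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every binary word in which both letters occur an even number of times can be cut in at most eight places and reassembled into a shuffle square. Over any fixed larger alphabet, words of length $n$ need $\Theta(n/\log n)$ cuts in the worst case. This settles a conjecture of Grytczuk, Pawlik, and Pleszczy\'nski for every alphabet size: it is true for two letters and false for three or more.
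\end{abstract}

\section{Introduction}

A word is a \emph{shuffle square} if its positions can be partitioned into two sets that spell the same word. A word is \emph{even} if each letter occurs in it an even number of times. Every shuffle square is even, but the even word $0110$ is not a shuffle square. The \emph{cutting distance} $\cut(W)$ of an even word $W$ is the least $c$ such that $W$ can be cut in $c$ places and the $c+1$ pieces concatenated, in some order, to form a shuffle square. For even $n$, let $\cut_k(n)$ be the maximum of $\cut(W)$ over all even words $W$ of length $n$ over an alphabet of size $k$.

Shuffle squares were introduced in 2012 by Henshall, Rampersad, and Shallit \cite{hrs}. Buss and Soltys \cite{bs} showed that recognizing them is NP-complete, and Bulteau and Vialette \cite{bv} showed that this is already so for binary words. On the other hand, He and Post \cite{hp} proved that almost all even binary words are shuffle squares, as conjectured by He, Huang, Nam, and Thaper \cite{hhnt}.

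In 2023, Grytczuk, Pawlik, and Pleszczy\'nski \cite{gpp-more} introduced the cutting distance and conjectured that, for every $k\ge2$, $\cut_k(n)$ is bounded by a constant that depends only on $k$. This would be an order-sensitive counterpart of the necklace splitting theorem of Goldberg and West \cite{gw}, by which $k$ cuts suffice to rearrange an even $k$-ary word into two anagrams. The same three authors found an even binary word of length $24$ that needs more than one cut \cite{gpp}.

One way to bound $\cut(W)$ is to delete letters. If deleting $g$ letters from $W$ leaves a shuffle square, then $\cut(W)\le 2g$, because the deleted letters can be cut out and appended in equal pairs. Axenovich, Person, and Puzynina \cite{app} showed that $o(n)$ deletions suffice for binary words, so $\cut_2(n)=o(n)$. This approach cannot give a constant, since Bukh found binary words that need $\Omega(n^{1/3})$ deletions (see \cite{br,gpr}). Our main result is that the conjecture nevertheless holds for binary words.

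\begin{thm}\label{binary}
Every even binary word $W$ has $\cut(W)\le 8$.
\end{thm}

For every larger alphabet the conjecture fails, and we determine by how much.

\begin{thm}\label{ternary}
For each fixed $k\ge3$, $\cut_k(n)=\Theta(n/\log n)$.
\end{thm}

The substance of Theorem~\ref{ternary} is the case $k=3$. The work of Bukh and Zhou \cite{bz} shows that there are at most $(\sqrt{k}+\sqrt{k-1})^{n+o(n)}$ shuffle squares of length $n$ over $k$ letters (see \cite[Theorem~5.1]{hp}). For $k\ge4$ this is an exponentially small fraction of the even words, and the lower bound follows by counting rearrangements. For $k=3$ the estimate exceeds $3^n$ and gives no information.

Section~\ref{buffers} describes shuffle squares in terms of a queue and states a key lemma, which finds a shuffle square by removing a single factor from an even binary word. Section~\ref{binary-proof} deduces Theorem~\ref{binary} by putting this factor back, and Section~\ref{key-proof} proves the key lemma. Section~\ref{ternary-proof}, which can be read independently, proves Theorem~\ref{ternary}. Section~\ref{reflections} discusses what is left open.

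\section{Buffers in Binary Words}\label{buffers}

For a word $W=w_1\cdots w_n$ and $0\le i\le j\le n$, the word $W(i,j]:=w_{i+1}\cdots w_j$ is a \emph{factor} of $W$. We write $|W|_a$ for the number of occurrences of the letter $a$ in $W$, and $\eps$ for the empty word. If $W=XY$, then $YX$ is a \emph{rotation} of $W$. The parts of a factorization may be empty. In Sections~\ref{buffers}--\ref{key-proof} all words are binary, and $a,b$ denote the letters $0,1$ in one of the two possible orders.

We use the queue model of Buss and Soltys \cite{bs}, with the terminology of He and Post \cite{hp}. A \emph{thread} for $W$ from $u$ to $v$ is a sequence of words $u=u_0,u_1,\ldots,u_n=v$, called \emph{buffers}, such that for each $i$ either $u_i=u_{i-1}w_i$ (we \emph{push} $w_i$) or $u_{i-1}=w_iu_i$ (we \emph{pop} $w_i$). In a thread from $\eps$ to $\eps$, the pushed letters and the popped letters spell the same word. A word with such a thread is therefore a shuffle square, and in particular it is even.

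A thread is \emph{simple} if each of its buffers has the form $0^x1^y$ or $1^x0^y$ with $x,y\ge0$. Threads of this kind arise from the greedy algorithm in \cite{hhnt}. We write $u\go{W}v$ if $W$ has a simple thread from $u$ to $v$.

For a word $U$ and a letter $a$, define the \emph{staircase}
\[
   \Gamma_a(U):=\{(|U_2|_a,\,|U_1|_b): U=U_1U_2\}.
\]
This is a lattice path from $(|U|_a,0)$ to $(0,|U|_b)$ with steps $(-1,0)$ and $(0,1)$. Hence:
\begin{itemize}
\item[(S1)] for each integer $\delta$ with $-|U|_b\le\delta\le|U|_a$, it has exactly one point $(x,y)$ with $x-y=\delta$;
\item[(S2)] none of its points is strictly larger than another in both coordinates.
\end{itemize}
Starting from the buffer $a^{|U|_a}$, we can pop every $a$ of $U$ and push every $b$. The resulting thread follows the staircase: if $U=U_1U_2$ corresponds to the point $(x,y)$, then
\begin{equation}\label{stair}
    a^{|U|_a}\go{U_1}a^xb^y\go{U_2}b^{|U|_b}.
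\end{equation}

For integers $x,y\ge0$, call a word $Q$ \emph{$(a,x,y)$-light} if at least one of the following holds:
\begin{itemize}
\item[(L1)] $|Q|_a\le 2x$;
\item[(L2)] $|Q|_b\le 2y$;
\item[(L3)] $Q=Q_1Q_2$ with $|Q_1|_b\le y$ and $|Q_2|_a\le x$.
\end{itemize}
Our key lemma says that removing one factor turns an even word into a shuffle square, and that this factor is controlled by the buffer at the place where it was removed.

\begin{lem}\label{key}
For every even binary word $W$ there are a factorization $W=PACDS$, a letter $a$, and integers $x,y\ge0$ such that
\begin{itemize}
\item[\textup{(K1)}] $\eps\go{P}a^xb^y\go{S}\eps$;
\item[\textup{(K2)}] $DA$ is even and $(a,x,y)$-light; and
\item[\textup{(K3)}] $C$ is even and $|C|_b\le|DA|_b$.
\end{itemize}
\end{lem}

We prove Lemma~\ref{key} in Section~\ref{key-proof}. It is used in an absorption argument, in the sense of R\"odl, Ruci\'nski, and Szemer\'edi \cite{rrs}. Picture the buffers $0^x1^y$ and $1^x0^y$ as two quadrants glued along their axes to form a cone with apex $\eps$. An even word $Q$, read cyclically, has a thread that winds once around the apex. If $Q$ is $(a,x,y)$-light, then a simple thread cannot travel from $\eps$ to $a^xb^y$ without meeting this loop, and a rotation of $Q$ can be spliced in where they meet. In this way $PS$ absorbs $DA$, and the loop contributed by $DA$ is in turn large enough to absorb $C$.

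The loop comes from the two-letter case of the necklace splitting theorem \cite{gw}, whose short proof we recall.

\begin{lem}\label{half}
Every even binary word $Q$ has a factor $H$ with $|H|_0=|Q|_0/2$ and $|H|_1=|Q|_1/2$.
\end{lem}

\begin{proof}
Slide a window of length $|Q|/2$ from the first half of $Q$ to the second half. The number of zeros in the window changes by at most one at each step, and the average of its first and last values is the integer $|Q|_0/2$. So it takes this value at some point.
\end{proof}

\section{Proof of Theorem~\ref{binary}}\label{binary-proof}

Grytczuk, Pawlik, and Pleszczy\'nski \cite{gpp} used Lemma~\ref{half} to split any even binary word into two subwords that are rotations of each other. The closed thread in the next proof is their splitting, expressed in terms of buffers.

\begin{lem}\label{absorb}
Suppose that $Z$ has a simple thread from $\eps$ to $\eps$ that contains the buffer $a^xb^y$, and let $Q$ be even and $(a,x,y)$-light. Then there are a factorization $Z=Z_1Z_2$ and a rotation $Q^*$ of $Q$ such that $Z_1Q^*Z_2$ has a simple thread from $\eps$ to $\eps$ that contains the buffer $b^{|Q|_b/2}$.
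\end{lem}

\begin{proof}
Let $r:=|Q|_a/2$ and $s:=|Q|_b/2$. Let $H$ be the factor of $Q$ given by Lemma~\ref{half}, and let $HH'$ be the rotation of $Q$ that starts with this factor. Each of $H$ and $H'$ has $r$ copies of $a$ and $s$ copies of $b$. Applying \eqref{stair} twice gives a closed simple thread
\[
    a^r\go{H}b^s\go{H'}a^r .
\]
Its set of buffers is
\[
  \mathcal{O}:=\{a^ib^j:(i,j)\in\Gamma_a(H)\}\cup\{b^ja^i:(j,i)\in\Gamma_b(H')\}.
\]
Going once around the closed thread from any $u\in\mathcal O$ gives a simple thread from $u$ to $u$, for some rotation of $Q$, that contains $b^s$. If $u$ also occurs in the given thread for $Z$, we insert this rotation there and are done. So suppose that the thread for $Z$ avoids $\mathcal O$.

Order $\mathbb{Z}^2$ coordinatewise. Call a buffer $a^ib^j$ \emph{inside} if $(i,j)$ is at most some point of $\Gamma_a(H)$, and call a buffer $b^ja^i$ \emph{inside} if $(j,i)$ is at most some point of $\Gamma_b(H')$. The two definitions agree when both apply: by either one, $a^i$ is inside exactly when $i\le r$, and $b^j$ is inside exactly when $j\le s$. We claim that
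\begin{equation}\label{room}
  \text{if $a^ib^j$ is inside and not in $\mathcal O$, then $(i+h,j+h)\in\Gamma_a(H)$ for some $h\ge1$.}
\end{equation}
Indeed, $0\le i\le r$ and $0\le j\le s$, so by (S1) the staircase contains $(i+h,j+h)$ for some integer $h$. Since the buffer is inside, (S2) gives $h\ge0$, and since it is not in $\mathcal O$, we have $h\ne0$. The same holds for buffers $b^ja^i$ and the staircase $\Gamma_b(H')$.

Of two consecutive buffers in a simple thread, one is obtained from the other by deleting a letter. They can therefore be written in the same form, $a^ib^j$ or $b^ja^i$, with exponents that differ by at most one. The thread for $Z$ starts at $\eps$, which is inside, and it avoids $\mathcal O$. By \eqref{room} and induction, all its buffers are inside. In particular, $(x+h,y+h)\in\Gamma_a(H)$ for some $h\ge1$.

However, $H$ has a factorization $H_1H_2$ with $|H_2|_a\le x$ and $|H_1|_b\le y$. Under (L1) take $H_1=\eps$, under (L2) take $H_2=\eps$, and under (L3) let $H_1$ and $H_2$ be the parts of $H$ that lie in $Q_1$ and $Q_2$. So $\Gamma_a(H)$ also has a point that is at most $(x,y)$. This contradicts (S2).
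\end{proof}

\begin{proof}[Proof of Theorem~\ref{binary}]
Take the factorization $W=PACDS$ of Lemma~\ref{key}. With at most four cuts we obtain the three words $PS$, $DA$, and $C$. By (K1) and (K2), Lemma~\ref{absorb} applies with $Z=PS$ and $Q=DA$. It produces a word $Z'$ with a simple thread from $\eps$ to $\eps$ that contains $b^{y'}$, where $y':=|DA|_b/2$. By (K3) and (L2), the even word $C$ is $(a,0,y')$-light. So Lemma~\ref{absorb} applies again with $Z=Z'$ and $Q=C$, and produces a shuffle square. Each application makes at most one cut in $Z$ and one in $Q$, so we have used at most $4+2+2=8$ cuts.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{key-proof}

We run one thread forwards from the start of $W$ and another backwards from its end. He and Post \cite{hp} join two such threads in a random word at a position where both buffers are very short. In an arbitrary word there may be no such position, so we compare the threads at different positions and look for a crossing, much as one does for orbits of a twist map.

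\begin{proof}[Proof of Lemma~\ref{key}]
We use induction on the length $n$ of $W=w_1\cdots w_n$, the case $n=0$ being trivial. If a nonempty prefix $X$ of $W$ satisfies $\eps\go{X}\eps$, then the rest of $W$ is even. We apply induction to it and prepend $X$ to $P$. Suffixes are handled in the same way. So we may assume that $n\ge2$ and that
\begin{equation}\label{primitive}
   \text{no nonempty prefix or suffix $X$ of $W$ satisfies $\eps\go{X}\eps$.}
\end{equation}
For $i\in\mathbb Z$, let $a_i\in\{0,1\}$ be the letter $i\bmod 2$.

\medskip\noindent\emph{The forward thread.}
Choose $i_0$ with $a_{i_0}=w_1$, and set $f_{i_0}:=1$ and $p_{i_0}:=1$. Suppose that $f_i$ and $p_i\ge1$ are defined. If $W(f_i,n]$ has fewer than $p_i$ copies of $a_i$, stop. Otherwise, let $U_i=W(f_i,f_{i+1}]$ be its shortest prefix with $p_i$ copies of $a_i$, and set $p_{i+1}:=|U_i|_{a_{i+1}}$. By \eqref{stair} and induction,
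\begin{equation}\label{forward}
    \eps\go{W(0,f_i]}a_i^{p_i}
\end{equation}
whenever $f_i$ is defined. In particular, \eqref{primitive} gives $p_{i+1}\ge1$, so the process can continue. Let $I$ be the finite interval of indices $i$ for which $f_i$ is defined. By construction:
\begin{itemize}
\item[(F)] If $i\in I$, $f_i\le t\le n$, and either $i+1\notin I$ or $f_{i+1}>t$, then $W(f_i,t]$ has fewer than $p_i$ copies of $a_i$.
\end{itemize}

\noindent\emph{The backward thread.}
Choose $j_0$ with $a_{j_0}=w_n$, and set $g_{j_0}:=n-1$ and $q_{j_0}:=1$. Suppose that $g_j$ and $q_j\ge1$ are defined. If $W(0,g_j]$ has fewer than $q_j$ copies of $a_j$, stop. Otherwise, let $V_{j-1}=W(g_{j-1},g_j]$ be its shortest suffix with $q_j$ copies of $a_j$, and set $q_{j-1}:=|V_{j-1}|_{a_{j-1}}$. By \eqref{stair} and induction,
\begin{equation}\label{backward}
    a_j^{q_j}\go{W(g_j,n]}\eps
\end{equation}
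whenever $g_j$ is defined, and \eqref{primitive} gives $q_{j-1}\ge1$. Let $J$ be the finite interval of indices $j$ for which $g_j$ is defined. By construction:
\begin{itemize}
\item[(B)] If $j\in J$, $0\le t\le g_j$, and either $j-1\notin J$ or $g_{j-1}<t$, then $W(t,g_j]$ has fewer than $q_j$ copies of $a_j$.
\end{itemize}

\noindent\emph{Aligning the threads.}
Call a pair of integers $(i,j)$ \emph{admissible} if $i\in I$, $j\in J$, $a_i=a_j$, and $f_i\le g_j$. There is at least one such pair. If $w_1=w_n$, then $(i_0,j_0)$ is admissible. Otherwise, since $W$ is even, the letter $w_1$ has a second occurrence, at a position $f_{i_0+1}\le n-1$, and $(i_0+1,j_0)$ is admissible.

Let $d$ be the minimum of $j-i$ over all admissible pairs. Let $\{\alpha,\ldots,\beta\}$ be a maximal nonempty interval of indices $i$ for which $(i,i+d)$ is admissible. We claim that
\begin{equation}\label{ends}
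    p_\alpha\le q_{\alpha+d}\qquad\text{and}\qquad p_\beta\ge q_{\beta+d}.
\end{equation}
The first inequality is clear if $\alpha=i_0$, because then $p_\alpha=1$. Otherwise $\alpha-1\in I$. Since $(\alpha-1,\alpha+d-1)$ is not admissible, (B) shows that $W(f_{\alpha-1},g_{\alpha+d}]$ has fewer than $q_{\alpha+d}$ copies of $a_\alpha$. This factor contains $U_{\alpha-1}$, which has $p_\alpha$ copies of $a_\alpha$.

Similarly, the second inequality is clear if $\beta+d=j_0$. Otherwise $\beta+d+1\in J$. Since $(\beta+1,\beta+d+1)$ is not admissible, (F) shows that $W(f_\beta,g_{\beta+d+1}]$ has fewer than $p_\beta$ copies of $a_\beta$. This factor contains $V_{\beta+d}$, which has $q_{\beta+d}$ copies of $a_\beta$. This proves \eqref{ends}.

By \eqref{ends}, the difference $p_i-q_{i+d}$ either vanishes somewhere on $\{\alpha,\ldots,\beta\}$ or passes from negative to positive. So there is an admissible pair $(i,j)$ with $j=i+d$ that falls under one of the following two cases. In both, we set $a:=a_i$ and $b:=a_{i+1}$.

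\medskip\noindent\emph{Case 1: $p_i=q_j$.}
Set $x:=p_i$, $y:=0$, and
\[
   P:=W(0,f_i],\qquad A:=W(f_i,g_j],\qquad C:=D:=\eps,\qquad S:=W(g_j,n].
\]
Then (K1) follows from \eqref{forward} and \eqref{backward}, and (K3) is trivial. The word $A$ is even because $W$ and $PS$ are. If $|A|_a>2x$, then $U_i$ and $V_{j-1}$ are both defined, and they are a prefix and a suffix of $A$ that do not overlap. This makes $(i+1,j-1)$ admissible, contrary to the minimality of $d$. So $DA=A$ satisfies (L1), and (K2) holds.

\medskip\noindent\emph{Case 2: $(i+1,j+1)$ is admissible, $p_i<q_j$, and $p_{i+1}>q_{j+1}$.}
The staircase $\Gamma_a(U_i)$ runs from $(p_i,0)$ to $(0,p_{i+1})$, and $\Gamma_a(V_j)$ runs from $(q_j,0)$ to $(0,q_{j+1})$. By (S1), each has one point on every diagonal $x-y=\delta$ with $-q_{j+1}\le\delta\le p_i$. Let $\varphi(\delta)$ be the first coordinate of this point of $\Gamma_a(U_i)$ minus the first coordinate of this point of $\Gamma_a(V_j)$. Then $\varphi(p_i)\le0\le\varphi(-q_{j+1})$, and consecutive values of $\varphi$ differ by at most one. So the two staircases have a common point $(x,y)$.

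The word $U_i$ ends with $a$, so the only point of its staircase with first coordinate $0$ is $(0,p_{i+1})$. Since $y\le q_{j+1}<p_{i+1}$, we have $x\ge1$. The word $V_j$ begins with $b$, so the only point of its staircase with second coordinate $0$ is $(q_j,0)$. Since $x\le p_i<q_j$, we have $y\ge1$.

The two threads reach the buffer $a^xb^y$ at the positions
\[
    t:=f_i+(p_i-x)+y\qquad\text{and}\qquad t':=g_j+(q_j-x)+y,
\]
and $t<t'$. Set $P:=W(0,t]$ and $S:=W(t',n]$. Then (K1) follows from \eqref{stair}, \eqref{forward}, and \eqref{backward}, and hence $W(t,t']$ is even. Let $A_0:=W(t,f_{i+1}]$ and $D_0:=W(g_j,t']$. These words satisfy
\[
    |A_0|_a=x,\qquad |A_0|_b=p_{i+1}-y,\qquad |D_0|_b=y.
\]
Both are nonempty, so $A_0$ ends with $a$ and $D_0$ begins with $b$. If $A$ is any prefix of $A_0$ and $D$ is any suffix of $D_0$, then $DA$ satisfies (L3).

If $f_{i+1}\ge g_j$, then $A_0$ and $D_0$ together cover $W(t,t']$. So $W(t,t']=AD$ for such a prefix $A$ and suffix $D$, and we finish by taking $C:=\eps$.

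Otherwise $W(t,t']=A_0C_0D_0$, where $C_0:=W(f_{i+1},g_j]$. By the minimality of $d$, the pair $(i+2,j)$ is not admissible. So (F), applied to the index $i+1$, gives
\[
    |C_0|_b<p_{i+1}=|D_0A_0|_b .
\]
The two sides have the same parity, because $A_0C_0D_0$ is even. Therefore $|C_0|_b\le|D_0A_0|_b-2$. If $|C_0|_a$ is odd, transfer the last letter of $A_0$ to $C_0$. If $|C_0|_b$ is odd, transfer the first letter of $D_0$ to $C_0$. In the resulting factorization $W(t,t']=ACD$, the word $C$ is even, and hence so is $DA$. This gives (K2). At most one $b$ was transferred, so $|C|_b\le|DA|_b$, which gives (K3).
\end{proof}

\section{Proof of Theorem~\ref{ternary}}\label{ternary-proof}

Here we describe shuffle squares by nest-free matchings, as in \cite{bs,gpr}. Suppose that the two copies in a shuffle square occupy the positions $i_1<\cdots<i_h$ and $j_1<\cdots<j_h$. Replacing $i_t$ and $j_t$ by their minimum and maximum keeps both sequences increasing, so we may assume that $i_t<j_t$ for every $t$. We call $(i_t,j_t)$ an \emph{arc}, with \emph{opener} $i_t$ and \emph{closer} $j_t$, and we call its two ends \emph{partners}. Partners carry the same letter, and the map that sends a position to its partner is increasing on the openers and increasing on the closers. In particular, no arc lies strictly inside another.

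Our words are built from periodic blocks with widely separated periods. Such blocks were used by Bukh and Ma \cite{bm} to limit common subsequences, and were concatenated by Bukh, Guruswami, and H\aa stad \cite{bgh} to construct deletion codes. Fix the constants
\[
   s:=2610,\qquad \lambda:=10^5+1,\qquad N:=2^{16s+2},\qquad L:=3\lambda^{N+1},\qquad K:=145L,
\]
and note that $K$ is odd. For $r\in\{1,\ldots,N\}$, the \emph{block} of \emph{rank} $r$ is
\[
    B_r:=\bigl(0^{\lambda^r}1^{\lambda^r}2^{\lambda^r}\bigr)^{\lambda^{N+1-r}}.
\]
It has length $L$ and consists of $L/\lambda^r$ runs (maximal constant factors). We call the displayed copies of $0^{\lambda^r}1^{\lambda^r}2^{\lambda^r}$ its \emph{periods}. A \emph{segment} is a word of the form
\[
    B_{r_1}\cdots B_{r_s}\;0^K1^K2^K\;B_{r_{s+1}}\cdots B_{r_{2s}} .
\]
The factors $0^K$, $1^K$, and $2^K$ are its \emph{walls}, and we give them rank $N+1$. Blocks and walls are called \emph{cells}.

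Suppose that a shuffle square is a concatenation of segments and of single letters, which we call \emph{stray}. Fix its arcs, and let $G$ be the graph on the cells in which two distinct cells are adjacent if some arc has an end in each. Take any $v\ge2$ cells, number them $1,\ldots,v$ from left to right, and write each edge between them as a pair $(i,j)$ with $i<j$. Since the partner map is increasing on the openers, these pairs form a chain in the coordinatewise order. They therefore have distinct sums, so
\begin{equation}\label{sparse}
    \text{any $v\ge2$ cells span at most $2v-3$ edges of $G$.}
\end{equation}

The next lemma shows that many edges of $G$ join blocks of equal rank. The walls force long stretches in which every letter is matched outside its own cell. If no equal ranks were matched there, then about half of these letters would be matched into cells of larger rank. We will see that only about a third of them can be.

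\begin{lem}\label{coincidences}
Let $m\ge1$, and let $Z$ be a shuffle square that is a concatenation, in any order, of between $m/2$ and $m$ segments and at most $mL$ stray letters. Then at least $m$ edges of $G$ join two blocks of equal rank.
\end{lem}

\begin{proof}
Call a cell \emph{tight} if it contains both ends of some arc. No arc can \emph{pass over} a tight cell, that is, start before it and end after it. A \emph{zone} is a maximal interval of positions that is disjoint from the tight cells. The partner of a position in a zone lies in the same zone or in one of the at most two tight cells that border it. Let $R$ be the union of the zones that contain a wall. There are at most $3m$ such zones, and each cell is either contained in $R$ or disjoint from it.

In each segment, the wall $1^K$ has odd length, so some arc has exactly one end in it. The other end carries the letter $1$, so this arc passes over one of the two neighbouring walls. That wall is not tight, so it lies in $R$. Hence
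\begin{equation}\label{large}
    |R|\ge Km/2>72mL.
\end{equation}

Call a position \emph{low} if it lies in a block and its partner lies in a cell of larger rank. We claim that
\begin{equation}\label{low}
    \text{$R$ contains at most $|R|/3+mL$ low positions.}
\end{equation}
Divide each period of each block into two \emph{classes}: its openers and its closers. Call the period \emph{exceptional} if one of its classes contains a low position and carries at least two different letters. A period contains all three letters, so its two classes cannot each carry only one. In a period that is not exceptional, the low positions therefore lie in a single class and carry a single letter. They make up at most a third of the period.

Now consider an exceptional period in a block $B$ of rank $r$. Let $\Omega$ be a class that makes it exceptional, and choose a low position in $\Omega$. Its partner lies in some run of a cell $B'$ of larger rank, and we charge the period to the edge $BB'$. The partners of $\Omega$ do not all lie in this run, so the smallest interval containing them straddles one of the two ends of the run.

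For a fixed edge $BB'$, these classes $\Omega$ all consist of openers or all consist of closers, according to the side of $B$ on which $B'$ lies. By the monotonicity of the partner map, the intervals belonging to different periods are disjoint. The cell $B'$ has at most $L/\lambda^{r+1}$ runs, so at most $2L/\lambda^{r+1}$ periods are charged to $BB'$. Each has length $3\lambda^r$, so together they have length at most $6L/\lambda$. By \eqref{sparse}, $G$ has at most $2(2s+3)m$ edges. The total length of the exceptional periods is thus at most $12(2s+3)mL/\lambda\le mL$, which proves \eqref{low}.

Let $E$ be the number of edges of $G$ that join two blocks of equal rank. We count the positions of $R$ of five kinds.
\begin{enumerate}
\item \emph{Positions that are stray or have a stray partner.} There are at most $2mL$ of these.

\item \emph{Positions whose partner lies in a block outside $R$.} Such a block borders one of the zones that make up $R$, so there are at most $6mL$ of these.

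\item \emph{Positions in a wall whose partner lies in another wall.} The two walls carry the same letter, so they belong to different segments. The arc passes over $s$ blocks of the segment containing the position, and these blocks lie in the same zone as the position. So a segment that contains a position of this kind contains at least $sL$ positions of $R$, and at most $3K=sL/6$ positions of this kind. In total there are at most $|R|/6$ of these.

\item \emph{Positions in a block whose partner lies in another block of the same rank.} There are at most $2LE$ of these.

\item \emph{Positions that are low or whose partner is a low position of $R$.} By \eqref{low}, there are at most $2|R|/3+2mL$ of these.
\end{enumerate}
Every position of $R$ has been counted. Indeed, if it is not of the first kind, then it and its partner lie in cells, and these cells are distinct because no cell in $R$ is tight. If their ranks are equal, the position is of the third or fourth kind. Otherwise the position or its partner is low, and the position is of the second or fifth kind. Adding the five bounds gives $|R|/6\le10mL+2LE$, and \eqref{large} yields $E\ge m$.
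\end{proof}

\begin{proof}[Proof of Theorem~\ref{ternary}]
Let $n$ be even and sufficiently large. For the lower bound it suffices to treat $k=3$. Let $\sigma:=2sL+3K$ be the length of a segment, and let $m:=2\lfloor n/(2\sigma)\rfloor$. Let $W$ consist of $m$ segments followed by $n-m\sigma$ zeros, where the ranks of the $2sm$ blocks are chosen independently and uniformly from $\{1,\ldots,N\}$. Every segment contains each letter $\sigma/3$ times, and both $m$ and $n-m\sigma$ are even, so $W$ is even.

Let $c:=\lfloor m/(3\log_2n)\rfloor$. A \emph{scheme} consists of $c$ places to cut and an ordering of the $c+1$ pieces. Every rearrangement with at most $c$ cuts is produced by some scheme, and the number of schemes is at most $n^c(c+1)!\le n^{2c}<2^m$.

Fix a scheme, and let $Z$ be the random word that it produces from $W$. At least $m-c\ge m/2$ segments are not cut. Regard all letters outside these segments as stray. There are at most $(c+2)\sigma$ stray letters, which is at most $mL$ because $n$ is large. Number the blocks of the uncut segments $1,\ldots,v$ in the order in which they appear in $Z$. Then $v\le2sm$, and since the scheme is fixed, the ranks of these blocks are independent and uniform.

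Suppose that $Z$ is a shuffle square. By Lemma~\ref{coincidences}, the edges of $G$ that join blocks of equal rank form a graph with at least $m$ edges. By \eqref{sparse}, a spanning tree of any component contains at least half of the edges of that component. So there is a forest on $\{1,\ldots,v\}$ with at least $m/2$ edges, whose edges form a chain in $\{1,\ldots,v\}^2$ and join only blocks of equal rank.

Each chain is a subset of a monotone lattice path from $(1,1)$ to $(v,v)$. There are at most $4^v$ such paths, each with fewer than $2v$ points, so there are at most $16^v$ chains. For a fixed forest with $e$ edges, the probability that every edge joins equal ranks is $N^{-e}$. Therefore
\[
    \Pr(\text{$Z$ is a shuffle square})\le16^{2sm}N^{-m/2}=2^{-m}.
\]
There are fewer than $2^m$ schemes, so for some choice of the ranks none of them produces a shuffle square. For this choice, $\cut(W)>c=\Omega(n/\log n)$.

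For the upper bound, let $W$ be any even $k$-ary word of length $n$, and let $\ell:=\lfloor\frac12\log_kn\rfloor$. Cut $W$ into pieces of length $\ell$ and at most one shorter piece. Pair up equal pieces for as long as possible. At most $k^\ell+1\le\sqrt n+1$ pieces remain unpaired. Cut these into single letters, which can also be paired up because $W$ is even. Placing the two members of each pair next to each other gives a shuffle square. The number of cuts is at most $n/\ell+\ell(\sqrt n+1)=O(n/\log n)$.
\end{proof}

\section{Reflections}\label{reflections}

Theorem~\ref{binary} and the example in \cite{gpp} show that the largest cutting distance of an even binary word lies between $2$ and $8$. We have not determined its exact value, and in particular we do not know whether two cuts always suffice. Our argument uses only four cuts in Case~1 of the proof of Lemma~\ref{key}: two to remove the factor $A$, one to rotate it, and one to reinsert it. Going below four seems to need a different idea.

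The proof of Theorem~\ref{binary} is constructive. Assumption \eqref{primitive} serves only to keep the numbers $p_i$ and $q_j$ positive, so an algorithm can compute these numbers and strip off a prefix or suffix whenever one of them vanishes. The cuts, the new order of the pieces, and the two identical subwords can thus be found in polynomial time, although deciding whether $\cut(W)=0$ is NP-complete \cite{bv}.

The constant in the lower bound of Theorem~\ref{ternary} is extremely small, and the words that attain the bound look nothing like uniformly random words. For $k\ge4$, the counting argument in the introduction applies to almost all even words. We do not know the cutting distance of a typical even ternary word.

\end{document}
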